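\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcounter{step}[theorem]
\newenvironment{step}{\par\refstepcounter{step}\noindent\textbf{step \thestep: }\itshape}{\par}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\actson}{\curvearrowright}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RFBimod}{RFBimod}
\DeclareMathOperator{\Factor}{Factor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rank}
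\DeclareMathOperator{\id}{id}

\begin{document}
\title[Prescribed endomorphism semigroups]{An elementary construction of type
II$_1$ factors with prescribed endomorphism semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deprez proved in \cite{De} that every countable left-cancellative unital
semigroup is the endomorphism semigroup of a type II$_1$ factor, and he
determined all right-finite bimodules of that factor. His proof, like the
simpler one of Popa and Vaes \cite{PV}, rests on deformation/rigidity theory
for Bernoulli crossed products. We give an elementary proof in which property
(T) for $\SL_3\Z$ is the only source of rigidity. The factor is obtained by
adjoining a sequence of projections, each commuting with a generic abelian
subalgebra of a fixed property (T) factor.
\end{abstract}

\maketitle

\section*{Introduction and Overview of the paper}

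Ioana \cite[section 10]{Io} attached three one-sided invariants to a type
II$_1$ factor $M$. The endomorphism semigroup $\End(M)$ consists of the unital
normal $*$-homomorphisms $M\to M$, modulo unitary conjugacy. The set
$\RFBimod(M)$ consists of the isomorphism classes of $M$-$M$ bimodules of
finite right dimension. The positive numbers that occur as such dimensions
form the one-sided fundamental group $\cF_s(M)$.

Deprez \cite{De} showed how to prescribe these invariants. Let
$\Lambda\actson(Y,\nu)$ be a measure preserving action of an arbitrary group
on a standard probability space, and let $\Factor(\Lambda\actson Y)$ be the
semigroup of measure preserving equivariant maps $Y\to Y$. His theorem
provides a type II$_1$ factor $M$ with
\begin{align*}
 \End(M)&\cong\Factor(\Lambda\actson Y)^{\op},\\
 \RFBimod(M)&\cong\{\text{formal finite sums of elements of }\End(M)\},
\end{align*}
so that $\cF_s(M)=\N$. Moreover, every countable left-cancellative unital
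semigroup arises in this way \cite[theorem 6.1 and lemma 6.2]{De}. We give a
new proof of all these statements, see theorems \ref{thm:realize} and
\ref{thm:countable}.

Deprez obtains them from a rigidity criterion for certain crossed products
\cite[theorem 4.1]{De}. It combines Popa's malleability \cite{Po06}, the
Bass--Serre type theorems of \cite{IPP}, the normalizer theorem of \cite{PV14},
and the clustering and conjugacy theorems of \cite{IPV}. The simplest proof
that we know of is due to Popa and Vaes \cite[section 8]{PV}. Their groups are
much easier, but they still need the deformation/rigidity theory of Bernoulli
crossed products, followed by a height criterion for embeddings of group von
Neumann algebras. Group factors with only inner endomorphisms were later found
in \cite{CIOS}, again by deformation/rigidity.

We use none of those theorems. Besides the basic theory of II$_1$ factors and
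the definition of an amalgamated free product, we need property (T) for
$\SL_3\Z$ and the easy implication in Popa's intertwining criterion. Our
factors differ from the earlier ones, so we bypass Deprez's criterion and say
nothing about his crossed products. They are also less explicit, since they
depend on choices made with Baire's theorem.

The idea is as follows. Fix a property (T) factor $P$. We build factors
$P\subset M_0\subset M_1\subset\cdots$, where $M_{n+1}$ arises from $M_n$ by
freely adjoining a small projection $e_n$ that commutes with an abelian
subalgebra $D_n\subset P$. Let $M$ be the inductive limit. Before choosing
$D_n$, we list a countable dense set of the unwanted embeddings $\psi$ of $P$
into amplifications of $M_n$. For a generic choice, the commutant of each
$\psi(D_n)$ is as small as it can be, and leaves no room for an image of $e_n$.
By property (T), every embedding of $P$ into an amplification of $M$ is detected
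at a finite stage, and a dense list is as good as a complete one. So an
embedding of $M$ into its own amplification must be trivial on $P$. Once $P$ is
fixed pointwise, all relative commutants of subalgebras of $P$ are preserved. We
store $L^\infty(Y)$ in one of them, and let unitaries of $P$ implement the
action of $\Lambda$.

The ingredients have the following origins. Playing property (T) against
separability goes back to Connes \cite{Co} and Popa \cite{Po86}, see also
\cite{Oz}. Locating a property (T) subalgebra at a finite stage of an inductive
limit is standard; see \cite[theorem 4.2]{GJKP} for a recent use with iterated
amalgamated free products. Baire's theorem was used to exclude symmetries in
\cite{IPP,Va09}, there on top of deformation/rigidity arguments. Lemma
\ref{lem:generic} is a Baire category form of Popa's construction of singular
maximal abelian subalgebras \cite{Po83}, and is close to
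\cite[theorem 2.1]{Po19}. Co-induced actions carry the prescribed data in
\cite{De,PV} as well. What is new here is the diagonal argument of theorem
\ref{thm:main}.

Section \ref{sect:prelim} collects the background. Section \ref{sect:generic}
treats generic abelian subalgebras, and section \ref{sect:adjoin} describes one
stage of the construction. The diagonal argument is in section
\ref{sect:main}. Taking $M_0=P$ there already gives a factor whose three
invariants are trivial. Section \ref{sect:ex} supplies $M_0$ in general, and
section \ref{sect:semigroups} deduces Deprez's theorem.

\section{Preliminaries and Notations}\label{sect:prelim}

\subsection{Embeddings and intertwiners}
Apart from basic constructions, our von Neumann algebras have separable predual
and a faithful normal tracial state $\tau$. We write $E_Q$ for the trace
preserving conditional expectation onto $Q\subset N$, and $N\ominus Q$ for its
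kernel. Recall that $E_{Q'\cap N}(x)$ lies in the $\norm{\cdot}_2$-closed convex
hull of the elements $uxu^*$, with $u\in Q$ unitary.

We denote by $N^{k,l}$ the $k\times l$ matrices over $N$, and put $N^l=N^{l,l}$.
On matrices we use the non-normalized trace $\Tr$. An \emph{embedding} of a
II$_1$ factor $P$ is a unital normal $*$-homomorphism $\psi:P\to qN^lq$, where
$q$ is a non-zero projection. It satisfies $\Tr\circ\psi=\Tr(q)\tau$. An
\emph{intertwiner} from $\psi$ to $\varphi:P\to pN^kp$ is an element
$v\in pN^{k,l}q$ with $\varphi(a)v=v\psi(a)$ for all $a\in P$. The embeddings
are \emph{conjugate} if one can take $vv^*=p$ and $v^*v=q$.

The non-zero right-finite bimodules of a II$_1$ factor $M$ are the spaces
$p(\C^k\otimes L^2(M))$, with left action given by an embedding
$M\to pM^kp$. Bimodule maps correspond to intertwiners.

\subsection{Property (T) and the intertwining criterion}
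These are the two results that we quote. For the first, see
\cite[chapter 1]{BHV}.
\begin{itemize}
\item[(T)] If $\Gamma$ has property (T), there are a finite set
$\Sigma\subset\Gamma$ and $\kappa>0$ such that
$\norm{\xi-\xi^\Gamma}\leq\kappa\max_{g\in\Sigma}\norm{g\xi-\xi}$ for every
vector $\xi$ in every unitary representation. Here $\xi^\Gamma$ is the
projection of $\xi$ onto the invariant vectors; it lies in the closed convex
hull of $\Gamma\xi$. Finite index subgroups of $\SL_3\Z$ have property (T).
\item[(I)] Let $N_0\subset N$ and $Q\subset rNr$ be II$_1$ factors, and let $f$
be the Jones projection of $N_0\subset N$. If a non-zero vector
$\xi\in rL^2(\langle N,f\rangle)r$ commutes with $Q$, there are an embedding
$\psi:Q\to qN_0^lq$ and a non-zero partial isometry $v\in rN^{1,l}q$ with
$av=v\psi(a)$ for all $a\in Q$.
\end{itemize}
Statement (I) is part of \cite[theorem 2.1]{Po06}, in the form of
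\cite[theorem 3.2]{Va08}. We recall the reason. A spectral projection of
$\xi\xi^*$ cuts out a $Q$-$N_0$ subbimodule of $rL^2(N)$ of finite right
dimension. This gives $\psi$ and a square integrable intertwiner, whose polar
part is $v$.

\subsection{Local quantization}
The next lemma is Popa's \cite[section A.1]{Po94}. We include a proof.

\begin{lemma}\label{lem:quant}
Let $Q\subset N$ with $Q$ a II$_1$ factor. Let $\cF\subset N\ominus(Q'\cap N)$
be finite and $\delta>0$. There is a finite partition of $1$ into projections
$p_i\in Q$ such that $\tau(p_i)<\delta$ and
$\norm{\sum_ip_iyp_i}_2<\delta$ for all $y\in\cF$.
\end{lemma}
\begin{proof}
Embedding $Q$ diagonally in $N\oplus\dots\oplus N$, we reduce to a single
element $y\neq0$. As $E_{Q'\cap N}(y)=0$, some unitary $v\in Q$ satisfies
$\norm{vyv^*-y}_2>\norm y_2$. After a small perturbation, $v$ has finite
spectrum and spectral projections of rational trace, so it lies in a matrix
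subfactor $R\subset Q$. Then $\norm{y-E_{R'\cap N}(y)}_2\geq\frac12\norm y_2$,
hence $\norm{E_{R'\cap N}(y)}_2^2\leq\frac34\norm y_2^2$. Repeat this with
$E_{R'\cap N}(y)$ and the inclusion $R'\cap Q\subset R'\cap N$, whose relative
commutant is still $Q'\cap N$. We obtain subfactors $R\cong M_n(\C)$ of $Q$
with $n$ arbitrarily large and $\norm{E_{R'\cap N}(y)}_2$ arbitrarily small.

Write $N=R\otimes(R'\cap N)$. Let $A\subset R$ be a Haar random unitary
conjugate of the diagonal matrices, with minimal projections $p_i$. Then
$\sum_ip_iyp_i=(E_A\otimes\id)(y)$. By Schur's lemma, the mean of the projection
$E_A$ acts on the matrices of trace zero as the scalar
$(n-1)/(n^2-1)$. So the mean of $\norm{\sum_ip_iyp_i}_2^2$ is at most
$\norm{E_{R'\cap N}(y)}_2^2+\norm y_2^2/(n+1)$, while $\tau(p_i)=1/n$.
\end{proof}

\section{Generic abelian subalgebras}\label{sect:generic}

Fix a II$_1$ factor $P$ and let $\cD$ be the set of its unital abelian von
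Neumann subalgebras. Give $\cD$ the topology of pointwise
$\norm{\cdot}_2$-convergence of the maps $E_D$, known as the
Effros--Mar\'echal topology. It is defined by the metric
$\sum_i2^{-i}\norm{E_D(a_i)-E_{\tilde D}(a_i)}_2$, where $(a_i)$ is
$\norm{\cdot}_2$-dense in the unit ball of $P$.

This metric is complete. Indeed, along a Cauchy sequence the $E_{D_j}$ converge
strongly to a projection $E$ on $L^2(P)$ that preserves $1$, the adjoint and the
unit ball of $P$. For $a,b\in E(P)$ we have $ab=\lim_jE_{D_j}(a)E_{D_j}(b)$,
whence $ab=ba\in E(P)$. So $E(P)\in\cD$ is the limit. The finite dimensional
algebras are dense in $\cD$, by martingale convergence.

A property holds for \emph{generic} $D$ if it holds on a countable intersection
of dense open subsets of $\cD$. By Baire's theorem, countably many such
properties can be satisfied at once.

\begin{lemma}\label{lem:avoid}
Let $P\subset N$ and let $Q\subset qN^lq$ be diffuse. For generic $D$, there are
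unitaries $u_j\in Q$ such that $\norm{E_D(x^*u_jy)}_2\to0$ for all
$x,y\in qN^{l,1}$.
\end{lemma}
\begin{proof}
Let $\cF\subset qN^{l,1}$ be finite and $\eps>0$. Consider the set of $D$ for
which some unitary $u\in Q$ satisfies $\norm{E_D(x^*uy)}_2<\eps$ for all
$x,y\in\cF$. It is open. It contains every finite dimensional $D$, because $Q$
has a sequence of unitaries tending weakly to $0$. Now intersect these sets,
taking $\eps=1/j$ and increasing sets $\cF_j$ whose union is
$\norm{\cdot}_2$-dense in the unit ball.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $P\subset N$ and $C=P'\cap N$. For generic $D$, there are unitaries
$u_j\in D$ such that
\[\norm{E_D(xu_jy)}_2\to0\quad\text{for all }x\in N,\ y\in N\ominus(D\vee C).\]
For these $D$ we have $D'\cap N=D\vee C$.
\end{lemma}
\begin{proof}
The last claim follows from the first: if $y\in N\ominus(D\vee C)$ commutes with
$D$, then $\norm{E_D(y^*y)}_2=\norm{E_D(y^*u_jy)}_2\to0$, so $y=0$.

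Put $y_D=y-E_{D\vee C}(y)$. Since $P$ is a factor, $P\vee C=P\mathbin{\bar\otimes}C$
and $E_{D\vee C}=(E_D\otimes\id)E_{P\vee C}$. So $y_D$ depends continuously on
$D$. For a finite set $\cF\subset N$ and $\eps>0$, let $\cO$ be the set of all
$D$ that contain a unitary $u$ with
\[\norm{E_D(xuy_D)}_2<\eps\quad\text{for all }x,y\in\cF.\]
This set is open, because the unitaries of $D$ are the elements
$\exp(iE_D(h))$ with $h=h^*\in P$, and these depend continuously on $D$. As in
the previous proof, it suffices to show that $\cO$ is dense. So fix a finite
dimensional $A\in\cD$, and put $\cF_A=\{y_A\mid y\in\cF\}$.

We claim that there are self-adjoint unitaries $u_j\in A'\cap P$ such that
\begin{equation}\label{eq:sym}
E_A(u_j)=0,\qquad u_j\to0\text{ weakly},\qquad
u_jyu_j\to0\text{ weakly for all }y\in\cF_A.
\end{equation}
Let $\delta>0$. For a minimal projection $f\in A$, the relative commutant of
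$fPf\subset fNf$ is $fC$, which is orthogonal to $f\cF_Af$. Applying lemma
\ref{lem:quant} in each of these corners, we get a partition $(p_i)$ of $1$ in
$P$ that refines $A$, with $\tau(p_i)<\delta$ and
$\norm{\sum_ip_iyp_i}_2<\delta$ for $y\in\cF_A$. Choose self-adjoint unitaries
$s_i$ of $p_iPp_i$ with trace zero. Put $u=\sum_i\sigma_is_i$, where the
$\sigma_i$ are independent uniform signs. Then $u\in A'\cap P$ is a self-adjoint
unitary and $E_A(u)=0$. For $z$ in the unit ball of $N$ and $y\in\cF_A$,
averaging over the signs gives
\begin{align*}
\mathbb E\,|\tau(zu)|^2&=\sum_i|\tau(zs_i)|^2\leq\sum_i\tau(p_i)^2\leq\delta,\\
\mathbb E\,|\tau(zuyu)|^2
&\leq\Bigl|\sum_i\tau(zs_iys_i)\Bigr|^2+2\sum_{i\neq m}|\tau(zs_iys_m)|^2\\
&\leq\Bigl\lVert\sum_ip_iyp_i\Bigr\rVert_2^2
 +2\sum_{i\neq m}\norm{p_mzp_i}_2^2\,\norm{p_iyp_m}_2^2
\leq\delta^2+2\delta\norm y_2^2.
\end{align*}
Given finitely many $z$, a small $\delta$ and a suitable choice of signs
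therefore make all these traces as small as we wish. The claim follows by
separability.

Put $A_j=A+Au_j\in\cD$. As $E_A(u_j)=0$, we have
\[E_{A_j}(z)=E_A(z)+E_A(zu_j)u_j\quad\text{for all }z\in N.\]
Since $A$ is finite dimensional, \eqref{eq:sym} shows that $A_j\to A$ and that
$\norm{E_{A_j}(xu_jy_A)}_2\to0$ for $x,y\in\cF$. Because $y_{A_j}\to y_A$, we
get $A_j\in\cO$ for large $j$.
\end{proof}

\section{Adjoining a projection}\label{sect:adjoin}

Let $P\subset N$ be II$_1$ factors with $P'\cap N=\C$, and fix $0<\lambda<1$.
Give $\C^2$ the trace for which $e=(1,0)$ has trace $\lambda$. For $D\in\cD$,
form the tracial amalgamated free product
\[N_D=N*_D(D\otimes\C^2).\]
It is generated by $N$ and the projection $e$, which commutes with $D$. Put
$s=e-\lambda$. A \emph{reduced word} is a non-empty product in which the letter
$s$ alternates with letters from $N\ominus D$. The reduced words and
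$D+Ds$ span a dense subspace of $L^2(N_D)$. By freeness, every reduced word is
orthogonal to $D$, and those containing $s$ are orthogonal to $N$. The following
computation is an elementary case of \cite[theorem 1.1]{IPP}.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item Let $u_j$ be unitaries of $qN^lq$ with $\norm{E_D(x^*u_jy)}_2\to0$ for all
$x,y\in qN^{l,1}$. Every element of $qN_D^lq$ that commutes with all $u_j$ lies
in $qN^lq$.
\item Let $u_j$ be unitaries of $D$ with $\norm{E_D(x^*u_jy)}_2\to0$ for all
$x,y\in N\ominus D$. Then $D'\cap N_D=D\otimes\C^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases it suffices to show that $\Ad u_j\to0$ weakly on the orthogonal
complement of the subalgebra in question.

(1) The complement of $qN^lq$ is densely spanned by the elements $\xi=ywz^*$,
where $y,z\in qN^{l,1}$ and $w$ is a reduced word that begins and ends with $s$.
For two such elements,
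\[\Tr(\xi_1^*u_j\xi_2u_j^*)
=\tau\bigl(w_1^*(y_1^*u_jy_2)w_2\,(z_2^*u_j^*z_1)\bigr).\]
Since $w_1^*(N\ominus D)w_2$ is orthogonal to $N$, we may replace
$y_1^*u_jy_2$ by $E_D(y_1^*u_jy_2)$. So the expression tends to $0$.

(2) The complement of $D\otimes\C^2$ is densely spanned by the elements
$\xi=cyw$, where $c\in\{1,s\}$, $y\in N\ominus D$, and $w$ is either $1$ or a
reduced word that begins with $s$. For two such elements write
$c_1c_2=\alpha+\beta s$ with scalars $\alpha,\beta$. The word
$w_1^*y_1^*s(u_jy_2)w_2$ is reduced, and so are the words in
$w_1^*(N\ominus D)w_2$. Hence
\[\tau(\xi_1^*u_j\xi_2u_j^*)
=\alpha\,\tau\bigl(w_1^*E_D(y_1^*u_jy_2)w_2u_j^*\bigr)\to0.\qedhere\]
\end{proof}

\begin{definition}
An embedding $\psi:P\to qN^lq$ is exotic over $N$ if there is no non-zero
$w\in qN^{l,1}$ with $\psi(a)w=wa$ for all $a\in P$. We write
$C_\psi=\psi(P)'\cap qN^lq$.
\end{definition}

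\begin{lemma}\label{lem:stage}
Let $Q\subset qN^lq$ be diffuse and let $\psi:P\to qN^lq$ be exotic over $N$.
Each of the following statements, which are independent of one another, holds
for generic $D$.
\begin{itemize}
\item[(a)] $Q'\cap qN_D^lq=Q'\cap qN^lq$.
\item[(b)] $D'\cap N_D=D\otimes\C^2$. In particular, $D$ is maximal abelian in
$P$, hence diffuse.
\item[(c)] $\psi(D)'\cap qN_D^lq=\psi(D)\vee C_\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemmas \ref{lem:avoid} and \ref{lem:free}(1) give (a). Lemmas
\ref{lem:generic} and \ref{lem:free}(2) give (b).

For (c), embed $P$ into $(q\oplus1)N^{l+1}(q\oplus1)$ by
$a\mapsto\psi(a)\oplus a$. As $\psi$ is exotic, the relative commutant is
$C_\psi\oplus\C$. Together with the copy of $D$, it generates
$(\psi(D)\vee C_\psi)\oplus D$. Apply lemma \ref{lem:generic} to this inclusion.
Its last statement gives $\psi(D)'\cap qN^lq=\psi(D)\vee C_\psi$.

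Next, view $x,y\in qN^{l,1}$ in the upper right corner, which is orthogonal to
the block diagonal matrices. We have
$x^*(\psi(u_j)\oplus u_j)y=0\oplus x^*\psi(u_j)y$. The expectation of $0\oplus b$
onto the copy of $D$ is the copy of $(1+\Tr q)^{-1}E_D(b)$. So lemma
\ref{lem:generic} also gives $\norm{E_D(x^*\psi(u_j)y)}_2\to0$, and lemma
\ref{lem:free}(1) finishes the proof.
\end{proof}

\section{Proof of the main result}\label{sect:main}

We now iterate this construction. The subalgebra $Q$ in the next theorem is only
there to protect the data that we will store in its relative commutant.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an infinite icc group with property (T), and let $P=L(\Gamma)$.
Let $P\subset M_0$ with $P'\cap M_0=\C$, and let $Q\subset P$ be diffuse. There
is a II$_1$ factor $M$, generated by $M_0$ and projections $e_0,e_1,\dots$, with
the following properties.
\begin{enumerate}
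\item $P'\cap M=\C$ and $Q'\cap M=Q'\cap M_0$.
\item Every embedding $M_0\to M_0$ that fixes $P$ pointwise extends to an
embedding $M\to M$ that fixes every $e_n$.
\item For every embedding $M\to pM^kp$, the number $t=\Tr(p)$ is an integer, and
the embedding is conjugate to some $\varphi:M\to M_t(\C)\otimes M$ with
$\varphi(x)=1\otimes x$ for all $x\in P\cup\{e_0,e_1,\dots\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix irrational numbers $\lambda_n\in(0,1)$ with $\lambda_n\to0$. Denote the
canonical unitaries of $P$ by $u_g$.

\begin{step}
We construct $M$ and prove (1) and (2).
\end{step}
Suppose that $M_n$ has been defined, with $P'\cap M_n=\C$. For fixed $l$, the
exotic embeddings of $P$ into corners of $M_n^l$ form a separable metrizable
space, for $\norm{\cdot}_2$-convergence on each $u_g$. Let $\Psi_n$ be a
countable set of exotic embeddings over $M_n$ that is dense for every $l$. Apply
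lemma \ref{lem:stage} with $N=M_n$ and $\lambda=\lambda_n$. Choose $D_n\in\cD$
that satisfies (b), satisfies (c) for every $\psi\in\Psi_n$, and satisfies (a)
for each of the countably many diffuse algebras
\[Q,\qquad D_m\quad(m<n),\qquad\psi(D_m)\quad(m<n,\ \psi\in\Psi_m).\]
Put $M_{n+1}=(M_n)_{D_n}$, and call the new projection $e_n$. Since
$P'\cap M_{n+1}\subset Q'\cap M_{n+1}\subset M_n$, we have $P'\cap M_{n+1}=\C$
and the induction continues.

Let $M$ be the tracial inductive limit of the $M_n$. By (a), the relative
commutant of an algebra stops growing once that algebra is on the above list.
Applying the expectations onto the $M_n^l$, we see that it does not grow in the
limit either. This proves (1), so $M$ is a factor. It also gives
\begin{align}
D_n'\cap M&=D_ne_n+D_n(1-e_n),\label{eq:b}\\
\psi(D_n)'\cap qM^lq&=\psi(D_n)\vee C_\psi
\qquad\text{for all }\psi:P\to qM_n^lq\text{ in }\Psi_n.\label{eq:c}
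\end{align}
An embedding $M_n\to M_n$ that fixes $P$ pointwise preserves the trace, hence
preserves $E_{D_n}$. Its free product with the identity of $D_n\otimes\C^2$
extends it to $M_{n+1}$. Passing to the limit proves (2).

For the rest of the proof, fix an embedding $\varphi:M\to pM^kp$.

\begin{step}
Let $\psi:P\to qM_n^lq$ be exotic over $M_n$, and let $v\in pM^{k,l}q$ be an
intertwiner from $\psi$ to $\varphi|_P$. Then
$v^*\varphi(e_n)v=\lambda_nv^*v$.
\end{step}
Assume first that $\psi\in\Psi_n$. The element $z=v^*\varphi(e_n-\lambda_n)v$
commutes with $\psi(D_n)$, so $z\in\psi(D_n)\vee C_\psi$ by \eqref{eq:c}. For
$c\in C_\psi$, the functional $\omega(x)=\Tr(cv^*\varphi(x)v)$ on $M$ is
$\norm{\cdot}_2$-continuous and invariant under conjugation by the unitaries of
$P$. Since $P'\cap M=\C$, it is a multiple of $\tau$. So for all $d\in D_n$,
\[\Tr(c\,\psi(d)z)=\omega\bigl(d(e_n-\lambda_n)\bigr)=0.\]
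Thus $z$ is also orthogonal to $\psi(D_n)\vee C_\psi$, and $z=0$.

In general, take $\psi_j\in\Psi_n$ converging to $\psi$, and put
$q_j=\psi_j(1)$. Let $\Gamma$ act on $qL^2(M_n^l)q_j$ by
$g\xi=\psi(u_g)\xi\psi_j(u_g)^*$. For every $g$, including $g=1$, the vectors
$g(qq_j)=\psi(u_g)\psi_j(u_g)^*$ converge to $q$. By (T), the invariant vectors
$w_j=(qq_j)^\Gamma$ are contractions with $\norm{w_j-q}_2\to0$. Now $vw_j$ is an
intertwiner from $\psi_j$ to $\varphi|_P$. The first case gives
$w_j^*zw_j=0$, and in the limit $z=0$.

\begin{step}
The number $t=\Tr(p)$ is an integer, and we can assume that
$\varphi(a)=1\otimes a\in M_t(\C)\otimes M$ for all $a\in P$.
\end{step}
Let $W=\{w\in pM^{k,1}\mid\varphi(a)w=wa\text{ for all }a\in P\}$. Since
$P'\cap M=\C$, the formula $w^*w'$ defines a scalar product on $W$. Orthonormal
vectors are isometries with orthogonal ranges under $p$, so $\dim W\leq\Tr(p)$.
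Take an orthonormal basis $(w_i)$ and put $r=p-\sum_iw_iw_i^*$. This projection
commutes with $\varphi(P)$, and $rW=0$. If $r=0$, the matrix with columns $w_i$
is the required conjugacy. Suppose that $r\neq0$.

Let $f_n$ be the Jones projection of $M_n^k\subset M^k$. For all $x\in M^k$,
\[\norm{xf_n-f_nx}_2^2=2\norm{x-E_{M_n^k}(x)}_2^2\to0.\]
So the vectors $rf_nr\in rL^2(\langle M^k,f_n\rangle)r$ are asymptotically
invariant under conjugation by each $\varphi(u_g)r$, and their norms tend to
$\norm r_2$. By (T), one of these spaces has a non-zero invariant vector. By (I),
we get an embedding $\psi:P\to qM_n^lq$ and a partial isometry $v=rv\neq0$ that
is an intertwiner from $\psi$ to $\varphi|_P$.

For $m\geq n$, let $q_m\leq q$ be the support of $E_{M_m^l}(v^*v)$. It commutes
with $\psi(P)$, and $v=vq_m$. The embedding $a\mapsto\psi(a)q_m$ is exotic over
$M_m$. Indeed, suppose that $w\in q_mM_m^{l,1}$ and $\psi(a)w=wa$ for all
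$a\in P$. Then $vw\in W$, so $vw=rvw=0$. Hence $w^*E_{M_m^l}(v^*v)w=0$, which
forces $w=0$.

Step 2 now gives $v^*\varphi(e_m)v=\lambda_mv^*v$. So
$\lambda_m^{-1/2}\varphi(e_m)v$ is a partial isometry with right support $v^*v$
and with left support under $\varphi(e_m)$. Therefore
\[0<\Tr(v^*v)\leq\Tr(\varphi(e_m))=\lambda_m\Tr(p)\quad\text{for all }m\geq n.\]
This contradicts $\lambda_m\to0$.

\begin{step}
We then also have $\varphi(e_n)=1\otimes e_n$ for all $n$.
\end{step}
The projection $\varphi(e_n)$ commutes with $1\otimes D_n$. By \eqref{eq:b},
\[\varphi(e_n)=h(1\otimes e_n)+h'(1\otimes(1-e_n))\]
for projections $h,h'\in M_t(\C)\otimes D_n$. View these as matrix valued
functions on a probability space. For all $d\in D_n$ we have
$\Tr((1\otimes d)\varphi(e_n))=\Tr(\varphi(de_n))=t\lambda_n\tau(d)$. Hence
\[\lambda_n\rk h+(1-\lambda_n)\rk h'=\lambda_nt\quad\text{almost everywhere.}\]
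As $\lambda_n$ is irrational, $\rk h'=0$ and $\rk h=t$. This proves (3).
\end{proof}

\section{An inclusion satisfying the conditions of theorem \ref{thm:main}}
\label{sect:ex}

We take $M_0$ to be the crossed product of a co-induced action. One explicit
triple of groups serves for all applications.

\begin{lemma}\label{lem:group}
The group $\Gamma=\{g\in\SL_3\Z\mid g\equiv1\bmod3\}$ has subgroups
$K\lhd H\subsetneq\Gamma$ with $H/K\cong\F_\infty$, such that $K$ has infinite
orbits on $(\Gamma/H)\setminus\{H\}$ by translation, and on
$\Gamma\setminus\{1\}$ by conjugation. In particular, $\Gamma$ is icc.
\end{lemma}
\begin{proof}
The stabilizer in $\Gamma$ of the plane $\Pi=\mathbb Q^2\times\{0\}$ is
\[V\rtimes F=\left\{\begin{pmatrix}h&\xi\\0&1\end{pmatrix}
\;\middle|\;\xi\in V,\ h\in F\right\},\]
where $V=3\Z^2$ and $F$ is the principal congruence subgroup of level $3$ in
$\SL_2\Z$. Being torsion-free of index $24$, the group $F$ is free on three
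generators $a,b,c$. Let $L\cong\F_\infty$ be generated by the $a^nba^{-n}$ with
$n\geq0$. Put $H=V\rtimes(\langle c\rangle*L)$, and let $K$ be the kernel of the
retraction $H\to L$ that kills $V$ and $c$. Let $K_0\subset K$ have finite index.
It contains $mV$, $c^m$ and $bc^mb^{-1}$ for some $m\geq1$.

Suppose that $K_0$ fixes $gH$. Then it preserves the plane $g\Pi$. An element
$\xi\in mV$ acts by $x\mapsto x+x_3\xi$, so an invariant plane containing a
vector with $x_3\neq0$ would also contain $\Pi$, which is impossible. Hence
$g\Pi=\Pi$. So $g=(\xi,h)\in V\rtimes F$, and
$h^{-1}c^mh\in\langle c\rangle*L$. Remove from $h$ its initial power of $c$. The
expression $h^{-1}c^mh$ is then reduced in
$\langle c\rangle*\langle a,b\rangle$, so all syllables of $h$ from
$\langle a,b\rangle$ lie in $L$. Thus $g\in H$.

Suppose that $g$ commutes with $K_0$. Then $K_0$ fixes $gH$, so
$g=(\xi,h)\in H$. Commutation with $mV$ gives $h=1$. The vector $\xi$ is then
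fixed by $c^m$ and $bc^mb^{-1}$, which do not commute. Non-zero vectors have
abelian stabilizers in $\SL_2\Z$, so $\xi=0$.
\end{proof}

Let $\Lambda$ be any group of trace preserving automorphisms of a von Neumann
algebra $(B,\tau)$. Following \cite[section 8]{PV}, we consider the semigroup
$\End(B,\Lambda)$ of unital trace preserving $*$-homomorphisms $B\to B$ that
commute with $\Lambda$. This semigroup is unchanged if we replace $\Lambda$ by a
countable subgroup that is dense for pointwise $\norm{\cdot}_2$-convergence. We
do so, and choose a surjective morphism $\pi:H\to\Lambda$ that is trivial on $K$.

Put $I=\Gamma/H$, and choose representatives $g_i\in i$ with $g_H=1$. Let
$\Gamma$ act on the tracial tensor product $B^{\otimes I}$ by co-induction: the
element $g$ moves the tensor factor $i$ to position $gi$ and applies
$\pi(g_{gi}^{-1}gg_i)$ to it. We identify $B$ with the tensor factor at the coset
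$H$, and put
\[Q=L(K)\ \subset\ P=L(\Gamma)\ \subset\ M_0=B^{\otimes I}\rtimes\Gamma.\]
Then $Q$ is diffuse, $M_0$ is generated by $B$ and $P$, and $\Ad u_g$ restricts to
$\pi(g)$ on $B$ when $g\in H$. For $\beta\in\End(B,\Lambda)$, the map
$\beta^{\otimes I}$ commutes with $\Gamma$. So $\beta$ extends to an endomorphism
of $M_0$ that fixes $P$ pointwise.

\begin{lemma}\label{lem:commutant}
We have $Q'\cap M_0=B$ and $P'\cap M_0=\C$.
\end{lemma}
\begin{proof}
The space $L^2(M_0)$ is the orthogonal sum of the subspaces
$(L^2(B)\ominus\C)^{\otimes J}u_g$, with $J\subset I$ finite and $g\in\Gamma$.
Conjugation by $K$ permutes them, so an invariant vector is supported on the
pairs $(J,g)$ with finite $K$-orbit. By lemma \ref{lem:group}, these have
$J\subset\{H\}$ and $g=1$. As $K$ acts trivially on $B$, we get $Q'\cap M_0=B$.
Taking $g\notin H$, it follows that $P'\cap M_0\subset B\cap u_gBu_g^*=\C$.
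\end{proof}

\section{Examples of endomorphism semigroups}\label{sect:semigroups}

For $B=L^\infty(Y,\nu)$, composition of functions with factor maps identifies
$\Factor(\Lambda\actson Y)^{\op}$ with $\End(B,\Lambda)$. So the abelian case of
the next theorem is \cite[theorem 6.1]{De}.

\begin{theorem}\label{thm:realize}
Let $\Lambda$ be any group of trace preserving automorphisms of $(B,\tau)$. There
are a II$_1$ factor $M$ with separable predual and a semigroup morphism
$\beta\mapsto\varphi_\beta$ from $\End(B,\Lambda)$ to the embeddings $M\to M$,
with the following property. Every embedding $M\to pM^kp$ is conjugate to a finite
sum $\varphi_{\beta_1}\oplus\dots\oplus\varphi_{\beta_t}$, and the $\beta_j$ are
unique up to order. In particular, $\cF_s(M)=\N$ and
\begin{align*}
\End(M)&\cong\End(B,\Lambda),\\
\RFBimod(M)&\cong\{\text{formal finite sums of elements of }\End(B,\Lambda)\}.
\end{align*}
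\end{theorem}
\begin{proof}
Apply theorem \ref{thm:main} to the algebras $Q\subset P\subset M_0$ of section
\ref{sect:ex}. The resulting factor $M$ is generated by $B$, $P$ and the $e_n$.
Every $\beta\in\End(B,\Lambda)$ has a unique extension $\varphi_\beta:M\to M$ that
fixes $P$ pointwise and fixes all $e_n$. By uniqueness,
$\beta\mapsto\varphi_\beta$ is multiplicative. An intertwiner between
$\varphi_\beta$ and $\varphi_\gamma$ commutes with $P$, so it is a scalar. Hence
the associated bimodules are irreducible and pairwise non-isomorphic. This gives
uniqueness of the decomposition.

For existence, take $\varphi:M\to M_t(\C)\otimes M$ as in theorem
\ref{thm:main}(3). Since $\varphi(B)$ commutes with $1\otimes Q$, it lies in
$M_t(\C)\otimes B$. Fix $g\in\Gamma\setminus H$. Then $B$ and $u_gBu_g^*$ are
different tensor factors, and $\varphi(B)$ commutes with
$\varphi(u_gBu_g^*)=(1\otimes u_g)\varphi(B)(1\otimes u_g^*)$. Apply a normal
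functional to each of the two tensor factors, as in \cite[section 5.5]{DV}. We
find that the matrices
\[(\id\otimes\omega)\varphi(b),\qquad b\in B,\ \omega\in B_*,\]
commute with each other. They form a self-adjoint set, so after conjugating by a
unitary in $M_t(\C)\otimes1$ they are all diagonal.

Now $\varphi$ is diagonal on the generators of $M$, so
$\varphi=\varphi_1\oplus\dots\oplus\varphi_t$ with embeddings $\varphi_j:M\to M$.
Each $\varphi_j$ fixes $P$ pointwise, fixes the $e_n$, and restricts to a trace
preserving endomorphism $\beta_j$ of $B$. Since $\varphi_j$ fixes $u_g$ for
$g\in H$, the map $\beta_j$ commutes with $\pi(H)=\Lambda$. So
$\varphi_j=\varphi_{\beta_j}$.
\end{proof}

It remains to realize countable semigroups by factor maps. As in
\cite[lemma 6.2]{De}, we use a shift, together with transformations in which the
coordinate $hg$ controls the coordinate $h$. Working on a torus makes the
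verification short.

\begin{theorem}\label{thm:countable}
Let $G$ be a countable left-cancellative unital semigroup. There is a II$_1$
factor $M$ with $\End(M)\cong G$, whose right-finite bimodules are exactly the
finite direct sums of the bimodules given by the elements of $G$.
\end{theorem}
\begin{proof}
By theorem \ref{thm:realize}, it suffices to find an action with
$\Factor(\Lambda\actson Y)\cong G^{\op}$. Let $Z=(\mathbb R/\Z)^G$ and
$Y=Z\times Z$, with Haar measure. Let $\chi$ be the indicator function of
$[0,\frac12)\subset\mathbb R/\Z$. Define maps $Z\to Z$ by
\[\Phi_g(z)_h=z_{hg}\quad(g\in G)\qquad\text{and}\qquad
\Phi_*(z)_h=\sqrt2\,\chi(z_h).\]
Let $\Lambda$ be generated by the flip $(z,w)\mapsto(w,z)$ and the shears
$(z,w)\mapsto(z,w+\Phi(z))$, where $\Phi$ is one of the $\Phi_g$ or $\Phi_*$. All
of these are invertible and preserve the measure.

For $k\in G$, put $\alpha_k(z)_h=z_{kh}$. This group morphism preserves the
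measure because $G$ is left-cancellative, and it commutes with each $\Phi$. So
$\alpha_k\times\alpha_k$ is a factor map. These maps are distinct and
$\alpha_k\alpha_l=\alpha_{lk}$. We show that every factor map
$\Delta=(\Delta_1,\Delta_2)$ is among them.

The shear for $\Phi_1=\id$ gives $\Delta_1(z,w+z)=\Delta_1(z,w)$ almost
everywhere. For almost every $z$, no non-trivial character of $Z$ takes the value
$1$ at $z$, so translation by $z$ is ergodic. Hence $\Delta_1(z,w)=\alpha(z)$ for
a measure preserving map $\alpha:Z\to Z$. The flip gives
$\Delta=\alpha\times\alpha$, and the shears give
\begin{equation}\label{eq:shear}
\alpha(w+\Phi(z))=\alpha(w)+\Phi(\alpha(z))\quad\text{for almost all }(z,w).
\end{equation}
For $\Phi=\id$, this says that the function $\exp(2\pi i\,\alpha(\cdot)_h)$ is
almost everywhere multiplicative. Comparing Fourier coefficients shows that it is
a character. After a change on a null set, $\alpha(z)_h=\sum_jn_{hj}z_j$ is thus a
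finite sum with integer coefficients, not all zero.

Now \eqref{eq:shear} says that $\alpha\circ\Phi=\Phi\circ\alpha$ almost
everywhere. For $\Phi_*$, the irrationality of $\sqrt2$ gives
$\sum_jn_{hj}\chi(z_j)=\chi(\alpha(z)_h)$. So every subset of the coefficients
$(n_{hj})_j$ has sum $0$ or $1$. Exactly one of them therefore equals $1$, and the
others vanish. In other words, $\alpha(z)_h=z_{\rho(h)}$ for a map
$\rho:G\to G$. Finally, $\Phi_g$ gives $\rho(hg)=\rho(h)g$. Hence
$\alpha=\alpha_k$ with $k=\rho(1)$.
\end{proof}

\end{document}
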